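# The Computational Limits of Trace Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether trace metrics of finite probabilistic systems can be computed when the labels carry a metric. The distance between two labelled Markov chains is the Wasserstein lifting of a metric on traces. For the pointwise metric, we show that no algorithm can tell distance at most $\varepsilon$ from distance $1$. Over a fixed label space, this distance is computable exactly when the label metric is an ultrametric. If label distances may be directed and infinite, the finite values that occur are exactly the nonnegative lower semicomputable reals, so two fixed chains can have Chaitin's $\Omega$ as their distance. For the discounted sum metric, approximation to a given number of bits is PSPACE-complete, even with two labels and a fair coin as one of the chains. For the truncated sum metric, the distance is always computable, and it is PSPACE-hard whenever the label metric is not discrete.

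**Keywords:** trace metric, Wasserstein lifting, Markov chain, computability, coalgebra

## 1 Introduction

Two models of the same probabilistic system rarely agree exactly, so one measures how far apart they are. Branching-time distances compare systems step by step, and the standard one for finite Markov chains can be computed in polynomial time [CBW12]. An observer who only sees executions needs a linear-time distance, or *trace metric*.

Baldan, Bonchi, Kerstan and König [BBKK15] derive trace metrics coalgebraically. They lift a functor, a monad and a distributive law to pseudometric spaces, and then determinize. For probabilistic automata this gives a form of total variation distance. Their method does not cover linear distances for systems whose labels lie in a metric space, and they suggest a Kleisli approach for that case. Such an approach is now available [FWS+25]. One extends the label metric to traces and applies the Wasserstein lifting to the two distributions of traces. The question addressed here is whether the resulting distances can be computed.

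The neighbouring cases are encouraging. For nondeterministic systems, the pointwise linear distance can be computed in polynomial space [AFS09]. For Markov chains with discrete labels it is the total variation distance. Comparing that distance exactly with a threshold is undecidable [Kie18], but it can be computed to any precision [CK14]. The published lower bound for approximating it is #P-hardness [Kie18].

We show that probabilities and metric labels together behave quite differently. The table summarizes the results; $\delta$ denotes the distance on labels.

| Metric on traces | Labels | Trace distance | Theorem |
|---|---|---|---|
| $\sup_t\delta(x_t,y_t)$ | rationals in $[0,1]$ | "$\le\varepsilon$" versus "$=1$" is undecidable | 4.1 |
| $\sup_t\delta(x_t,y_t)$ | any fixed finite space | computable iff $\delta$ is an ultrametric | 4.2 |
| supremum or discounted sum | directed, values in $[0,\infty]$ | the finite values are exactly the lower semicomputable reals $\ge0$ | 5.2 |
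| $(1-c)\sum_t c^t\delta(x_t,y_t)$ | at least two | approximation is PSPACE-complete | 6.1 |
| $\min\{1,\sum_t\delta(x_t,y_t)\}$ | any finite space | computable; PSPACE-hard if $\delta$ is not discrete | 6.2 |

Two mechanisms drive the lower bounds. First, a coupling can pass a surplus of mass along an arbitrarily long path while moving each unit of mass by only one step. The path can be the run of a Turing machine. Second, a coupling can be forced to carry a conserved current through an entire infinite trace. The current is then limited by the narrowest passage on the trace, however rare that passage is.

Section 2 fixes the definitions, and Section 3 turns computations into graphs on words. Section 4 treats the pointwise distance, Section 5 determines its possible values in the directed case, and Section 6 treats the two sums. Section 7 discusses earlier work and open questions. All proofs are in Appendix P.

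## 2 Preliminaries

We write $\mathcal D$ for the finitely supported distribution functor, and $[\varphi]\in\{0,1\}$ for the truth value of a statement $\varphi$.

**Definition 2.1 (Label Space & Chain).** A *label space* is a finite metric space $(A,\delta)$ with rational distances at most $1$. It is *discrete* if distinct labels have distance $1$. A *chain* is a finite coalgebra $S\to A\times\mathcal DS$ with an initial distribution, all probabilities being rational. Its *trace law* is the distribution on $A^\omega$ of the sequence of labels that it visits.

We use the same symbol for a chain and its trace law. Placing the labels on transitions gives the same class of trace laws.

An evaluation function $\mathit{ev}$ for the product bifunctor induces a distance on $A^\omega$, namely the least solution of $d(ax,by)=\mathit{ev}(\delta(a,b),d(x,y))$. We use three instances. The first two come from the maximum and the weighted sum of [BBKK15], and the third is the one in [FWS+25].

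**Definition 2.2 (Metrics on Traces).** For a rational $c\in(0,1)$, the *pointwise*, *discounted* and *truncated* metrics are
$$d_{\max}(x,y)=\sup_{t\ge0}\delta(x_t,y_t),\qquad d_c(x,y)=(1-c)\sum_{t\ge0}c^t\delta(x_t,y_t),$$
$$d_\oplus(x,y)=\min\Big\{1,\sum_{t\ge0}\delta(x_t,y_t)\Big\}.$$
For each of them, $d^{[n]}$ is the same expression restricted to $t<n$.

**Definition 2.3 (Coupling & Trace Distance).** A *coupling* of $\mu$ and $\nu$ is a pair of random traces $(X,Y)$ with $X\sim\mu$ and $Y\sim\nu$. Its *cost* is $\mathbb E\,d(X,Y)$. The *trace distance* $d^\downarrow(\mu,\nu)$ is the infimum of the costs of all couplings.

The *approximation problem* asks, given two chains and $k$ in unary, for a rational within $2^{-k}$ of their distance. The distance is *computable* if some algorithm solves this problem. It is *PSPACE-hard* if every language in PSPACE can be decided in polynomial time with one call to the problem.

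For discrete labels, $d_{\max}^\downarrow$ and $d_\oplus^\downarrow$ both equal the total variation distance $\mathrm{tv}(\mu,\nu)=\sup_B(\mu(B)-\nu(B))$. We use the following result.

**Proposition 2.4 ([CK14, Cor. 8]).** *The total variation distance between the trace laws of two chains is computable.*

Every trace distance can be approached from below. The difficulty lies in certifying upper bounds.

**Lemma 2.5 (Finite Depth).** *For each metric $d$ of Definition 2.2, we have $d^\downarrow=\sup_n(d^{[n]})^\downarrow$. Each term is the value of a finite rational linear program.*

We build chains from weights on words. A *series* is a function $f\colon A^+\to\mathbb Q_{\ge0}$ computed by a finite weighted automaton with nonnegative rational weights. Series include the indicators of regular languages. They are closed under nonnegative rational linear combinations and pointwise products.

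**Lemma 2.6 (Renewal Chains).** *Let $f\neq0$ be a series. For every rational $\theta>0$ below a computable bound, $Z=\sum_w f(w)\theta^{|w|}$ is finite. One can then construct a chain whose trace is a concatenation of independent words with distribution $f(w)\theta^{|w|}/Z$.*

## 3 Computations as Graphs on Words

A metric on traces compares one position at a time. We therefore let a computation change one letter at a time.

**Definition 3.1 (Word Graph).** A *word graph* over an alphabet $\Sigma$ is an undirected graph whose vertices are words, and whose edges join words of equal length that differ in exactly one position. An edge is written as a word having, at that position, the set $\{a,b\}$ of the two letters.

**Lemma 3.2 (Machine Graph).** *From a deterministic linear bounded automaton $M$ one can compute, in polynomial time, an alphabet $\Sigma$ and deterministic finite automata for the vertices and edges of a word graph $G_M$ with the following properties.*

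1. *Every vertex has degree at most $|\Sigma|$, and the state reached by the vertex automaton determines the degree.*
2. *There are distinct letters $\mathsf i,\mathsf f,\square,\dashv$ such that, for every input $x$, the words $\mathrm{in}(x)=\mathsf i\,x\dashv$ and $\mathrm{acc}(x)=\mathsf f\,\square^{|x|}\dashv$ are vertices of positive degree.*
3. *These two vertices are connected if and only if $M$ accepts $x$.*

## 4 The Pointwise Distance

Subdivide the edges of $G_M$ finely and let a chain emit random points of the subdivided graph. Let a second chain do the same, with a surplus at initial configurations and a deficit at accepting ones. If the machine accepts, the surplus can be passed along its run at a small pointwise cost. If it rejects even one input, the two chains visit some component with different frequencies, and every coupling fails almost surely.

**Theorem 4.1 (Gap Theorem).** *Given a Turing machine $T$ and an integer $N\ge2$, one can construct chains $\mu,\nu$ with labels in $\{0,\frac1N,\dots,1\}$, under the Euclidean metric, such that:*

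1. *if $T$ does not halt on the empty input, some coupling has $d_{\max}(X,Y)\le1/N$ almost surely;*
2. *if $T$ halts on the empty input, every coupling has $d_{\max}(X,Y)=1$ almost surely.*

*Hence no algorithm approximates $d_{\max}^\downarrow$ within a fixed additive error below $1/2$, or within any fixed factor.*

The additive bound is optimal, since one may always answer $1/2$. Both conclusions hold almost surely, so the theorem also applies to the $p$-Wasserstein distances for $1\le p\le\infty$ and to the Lévy–Prokhorov distance. Taking $N=2$ lets us locate the boundary of computability.

**Theorem 4.2 (Dichotomy).** *Fix a label space $(A,\delta)$. The distance $d_{\max}^\downarrow$ on chains over $A$ is computable if and only if $\delta$ is an ultrametric.*

Up-to techniques for behavioral distances were proposed in [BBKK15] as a route to better proofs and algorithms. For the pointwise distance, every effective method of proving upper bounds is incomplete in a strong sense. Call a coupling *finite-state* if it is the trace of a finite Markov chain labelled by $A\times A$, with arbitrary real probabilities.

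**Corollary 4.3 (No Finite Certificates).** *Let $\varepsilon\in(0,1)$, and consider chains with rational labels in $[0,1]$.*

1. *No sound, recursively enumerable proof system derives $d_{\max}^\downarrow(\mu,\nu)<1$ for all pairs at distance at most $\varepsilon$.*
2. *There are two chains at distance at most $\varepsilon$ all of whose finite-state couplings have cost $1$.*

## 5 Which Numbers Are Trace Distances?

Theorem 4.1 rules out an algorithm that works for all chains. We now ask about the distance between one fixed pair. We give a complete answer for directed distances, which are used for quantitative refinement, for instance in [AFS09].

**Definition 5.1 (Directed Label Space).** A *directed label space* is a finite set $A$ with a map $\delta\colon A\times A\to\mathbb Q_{\ge0}\cup\{\infty\}$ that vanishes on the diagonal and satisfies the triangle inequality.

The definitions of $d_{\max}^\downarrow$ and $d_c^\downarrow$ apply unchanged. A real is *lower semicomputable* if it is the supremum of a computable sequence of rationals. Chaitin's halting probability $\Omega$ is lower semicomputable but not computable.

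Let $A_3=\{0,1,2\}$, with
$$\delta(0,1)=0,\qquad \delta(0,2)=\delta(1,2)=\delta(2,1)=1,\qquad \delta(1,0)=\delta(2,0)=\infty .$$

**Theorem 5.2 (Values of Trace Distances).** *The finite values of $d_{\max}^\downarrow$ on chains over directed label spaces are exactly the nonnegative lower semicomputable reals. The same holds for $d_c^\downarrow$, for every rational $c\in(0,1)$.*

*More precisely, for every lower semicomputable $r\in[0,1]$ there are chains $\mu,\nu$ over $A_3$ with $d_{\max}^\downarrow(\mu,\nu)=r$ and $d_c^\downarrow(\mu,\nu)=(1-c)r$.*

In the construction, a trace describes a row of cells. Cell $i$ carries a random word $w_i$ and holds a particle with probability $\rho(w_i)$. A coupling of finite cost must preserve the words and may move each particle at most one cell to the right. The cost vanishes exactly when a particle enters from the left.

Conservation makes the expected flow the same through every cell. The largest possible flow turns out to be $\inf_w\rho(w)$. The words serve as candidate certificates for rational lower bounds on $r$, and we arrange that this infimum is $1-r$.

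Noncomputable values also occur for symmetric bounded metrics, under another evaluation function. The function $\mathit{ev}=\frac12(\mathbb E+\max)$ on $\mathcal D[0,1]$, with the maximum taken over the support, is well-behaved in the sense of [BBKK15].

**Corollary 5.3 (A Symmetric Variant).** *There are two chains over an ordinary label space for which the infimum of $\mathit{ev}(\text{law of }d_{\max}(X,Y))$, over all couplings, is $(5+\Omega)/8$.*

## 6 The Discounted and Truncated Distances

We return to ordinary label spaces. Discounting now makes the distance computable by truncation, and we determine its complexity.

**Theorem 6.1 (Discounted Distance).** *Fix a rational $c\in(0,1)$. The approximation problem for $d_c^\downarrow$ can be solved in polynomial space, even if the label space is part of the input. It is PSPACE-hard over every fixed label space with at least two points, even if one of the chains is a fair coin.*

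For hardness we perturb the uniform distribution on a Boolean cube, taking mass from the vertices of $G_M$ and adding it to the edges. The perturbation can be realized by single bit flips exactly when $M$ accepts. For the upper bound we solve an exponentially large matching problem in small space.

The truncated metric has no discount. It nevertheless escapes Theorem 4.1, because traces at distance below $1$ must eventually coincide.

**Theorem 6.2 (Truncated Distance).** *The distance $d_\oplus^\downarrow$ is computable, even if the label space is part of the input. Its approximation problem is PSPACE-hard over every fixed label space that is not discrete, even if one of the chains is a fair coin.*

By Lemma 2.5, $d_\oplus^\downarrow$ is the probabilistic metric trace distance of [FWS+25].

## 7 Conclusion, Related and Future Work

Lifting a metric from traces to trace laws gives a natural linear-time distance for systems with metric labels. We have shown that its computational behavior depends sharply on the evaluation function and on the geometry of the labels.

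The closest results concern total variation. Chen and Kiefer [CK14] prove that it is computable, and our two computability proofs for undiscounted distances reduce to their theorem. Kiefer [Kie18] proves, for chains emitting finite words, that the strict threshold problem is undecidable and that approximation is #P-hard and in PSPACE. Banse, Abate and Jungers [BAJ25] lift the Cantor ultrametric, obtain a discounted sum of total variation distances, and prove #P-hardness. All these distances are computable. Inapproximability is known for suprema over individual words, such as the value of a probabilistic automaton [CL89] and the largest ratio of word probabilities [CKMP22]. Forster et al. [FWS+25] prove that no modal logic with unary modalities characterizes $d_\oplus^\downarrow$ over non-discrete labels.

In optimal transport, #P-hardness for succinctly given marginals is due to Taşkesen et al. [TSKN23]. PSPACE-completeness has been shown for a causal distance between randomized programs [Cau26], where the hardness comes from the causality constraint. Our couplings are unconstrained. For Markov chains, restricting to transition couplings makes the problem a Markov decision process [OMN22]. Ellis [Ell78] showed that Markov couplings need not be optimal for the average Hamming cost. Corollary 4.3 shows that, for the pointwise cost, finite-state couplings may give no information at all.

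Several ingredients of our proofs have known origins. Simulating a deterministic machine by undirected connectivity is classical [LP82], and one-letter changes are familiar from reconfiguration problems [Wro18]. The comparison of counters in Lemma P.1 is a variant of Freivalds' test [Fre81, CL89]. The particle update is of the kind that preserves product measures in Burke's theorem and in the stochastic six-vertex model [Agg18]. The statement of Theorem 5.2 is modelled on the characterization of entropies of multidimensional shifts of finite type [HM10].

Three questions remain open here. We do not know whether an individual value of $d_{\max}^\downarrow$ can be noncomputable for a bounded label metric and the ordinary expectation. We give no complexity upper bound for $d_\oplus^\downarrow$. Finally, our hardness proof for $d_\oplus^\downarrow$ needs one mismatch to be cheaper than several, so it does not close the gap between #P and PSPACE for total variation.

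## P Proofs

The subsections follow the sections of the main text. The symbol ↺ marks a result stated there, and auxiliary results are numbered with P.

### P.2 Preliminaries

**↺ Lemma 2.5 (Finite Depth).**

*Proof.* Every coupling of the first $n$ labels extends to a coupling of the traces, by sampling the two continuations from their conditional laws. So $(d^{[n]})^\downarrow$ is a finite transport problem with rational data. It is at most $d^\downarrow$.

Let $L=\sup_n(d^{[n]})^\downarrow(\mu,\nu)$, and let $\gamma_n$ be optimal for $d^{[n]}$. By compactness, a subsequence converges weakly to a coupling $\gamma$. For $m\le n$ we have $\int d^{[m]}\,d\gamma_n\le L$. Since $d^{[m]}$ is nonnegative and lower semicontinuous, $\int d^{[m]}\,d\gamma\le L$. Monotone convergence gives $\int d\,d\gamma\le L$. ∎

This proof also applies to directed label spaces. Pairs at distance $\infty$ are then excluded from the linear program, whose value is $\infty$ if it is infeasible.

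**↺ Lemma 2.6 (Renewal Chains).**

*Proof.* Present $f$ with labels on states, an initial vector $\iota$, a transition matrix $K$ and a final vector $\eta$. Take $\theta$ so small that all row sums of $\theta K$ are below $1$. Then $h=(I-\theta K)^{-1}\eta$ is rational and nonnegative, and $Z=\theta\,\iota h$.

Delete the states with $h(s)=0$. Start in $s$ with probability $\iota(s)h(s)/(\iota h)$. From $s$, move to $s'$ with probability $\theta K(s,s')h(s')/h(s)$. With the remaining probability $\eta(s)/h(s)$, end the current word and start afresh. The factors $h$ telescope, so a word $w$ has probability $f(w)\theta^{|w|-1}/(\iota h)$. ∎

### P.3 Computations as Graphs on Words

**↺ Lemma 3.2 (Machine Graph).**

*Proof.* Let $M$ have state set $Q$ and tape alphabet $\Gamma$, including end markers $\vdash,\dashv$. We may assume that the head starts on $\vdash$ in state $q_0$ and moves at every step. We may also assume that $M$ accepts by blanking the tape and returning to $\vdash$ in a state $q_f\ne q_0$ without transitions.

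Let $\Sigma$ consist of $\Gamma$, the *head letters* $(q,a)\in Q\times\Gamma$, and a second copy of these, the *pending letters* $(q,a)'$. Put $\mathsf i=(q_0,\vdash)$ and $\mathsf f=(q_f,\vdash)$. A vertex is a word whose letters outside $\Gamma$ are exactly one of the following:

- (i) one head letter;
- (ii) a head letter $(q,a)$ and an adjacent pending letter $(p,b)'$, where the transition on $(q,a)$ enters state $p$ and moves onto that cell;
- (iii) one pending letter.

A step of $M$ is split into three changes. The target cell becomes pending, then the old head letter is replaced by the symbol written, and then the pending letter becomes a head letter. This gives each vertex at most one *successor*. The edges join vertices to their successors.

Vertices of types (i) and (ii) have exactly one predecessor. Those of type (iii) have at most $2|Q||\Gamma|$. Hence all degrees are at most $|\Sigma|$. Being a vertex or an edge, and the degree of a vertex, depend only on the letters outside $\Gamma$ and their immediate neighbours. These fit in a window of bounded length, which gives automata of polynomial size.

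The vertex $\mathrm{acc}(x)$ has no successor. So a vertex with a successor reaches $\mathrm{acc}(x)$ by taking successors if and only if its successor does. This property is therefore constant on connected components, which proves item 3. ∎

### P.4 The Pointwise Distance

**↺ Theorem 4.1 (Gap Theorem).**

*Proof.* Let $M$ be a deterministic linear bounded automaton that accepts $1^n$, for $n\ge1$, exactly when $T$ does not halt within $n$ steps. We use the graph $G_M$.

*The chains.* Add a new letter $\#$ to $\Sigma$. Write $\mathbf e_a$ for the unit vector of a letter $a$, read as a block of $|\Sigma|+1$ labels. A *frame* is obtained from a vertex or an edge of $G_M$ as follows:

- replace each letter $a\in\Sigma$ by $\mathbf e_a$;
- replace a letter $\{a,b\}$ by $\mathbf e_a+t\mathbf e_b$ or $t\mathbf e_a+\mathbf e_b$, for some $t\in\{\frac1N,\dots,1\}$;
- append $\mathbf e_\#$.

The frames form a regular language. A frame determines its vertex or edge, and hence a component of $G_M$.

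Let $g$ be the indicator of the frames. Let $f$ agree with $g$, except that $f=3/2$ on the frames of the vertices $\mathrm{in}(1^n)$, and $f=1/2$ on the frames of the vertices $\mathrm{acc}(1^n)$. Both are series. They have the same total weight on each length. For a common small $\theta$, Lemma 2.6 gives chains $\mu$ for $f$ and $\nu$ for $g$, with the same constant $Z$.

*Suppose $T$ does not halt.* For each $n$, the vertices $\mathrm{in}(1^n)$ and $\mathrm{acc}(1^n)$ are connected. An edge changing $a$ to $b$ can be traversed through frames by raising coordinate $b$ from $0$ to $1$ and then lowering coordinate $a$ from $1$ to $0$, in steps of $1/N$. So there are distinct frames $z_0,\dots,z_k$ leading from $\mathrm{in}(1^n)$ to $\mathrm{acc}(1^n)$, in which consecutive frames differ by at most $1/N$ at every position. They all have the same probability $p$ under the frame distribution of $\nu$.

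Start from the diagonal coupling of that distribution with itself. For $1\le i\le k$, move mass $p/2$ from $(z_i,z_i)$ to $(z_{i-1},z_i)$. The second marginal is unchanged. The first gains $p/2$ at $z_0$ and loses $p/2$ at $z_k$.

Different values of $n$ involve different lengths, so we can do this for all $n$ at once. The result couples the two frame distributions and only pairs frames of equal length at pointwise distance at most $1/N$. Concatenating independent copies proves item 1.

*Suppose $T$ halts.* For some $n$, the component $C$ of $\mathrm{in}(1^n)$ does not contain $\mathrm{acc}(1^n)$. A frame lies in $C$ with strictly larger probability under $\mu$ than under $\nu$. By the strong law of large numbers, applied to each marginal of an arbitrary coupling, the limiting proportions of frames in $C$ in $X$ and in $Y$ differ almost surely.

Now let $x,y$ be concatenations of frames with $d_{\max}(x,y)<1$. Wherever one has label $1$, the other has a positive label. So the blocks $\mathbf e_\#$ occur at the same places, and the frames are aligned.

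In each block of a frame of $x$ other than the last, choose a coordinate equal to $1$. These coordinates spell a vertex $w$, which is the vertex of that frame or an endpoint of its edge. The same coordinates are positive in the corresponding frame of $y$. So $w$ is also the vertex of that frame or an endpoint of its edge. Corresponding frames therefore lie in the same component, and the limiting proportions cannot differ. This proves item 2.

An approximation within additive error below $1/2$, or within a fixed factor, would separate the two cases for large $N$ and decide the halting problem. ∎

**↺ Theorem 4.2 (Dichotomy).**

*Proof.* If $\delta$ is not an ultrametric, there are labels $a_0,a_{1/2},a_1$ with
$$\beta:=\max\{\delta(a_0,a_{1/2}),\delta(a_{1/2},a_1)\}<\delta(a_0,a_1).$$
Apply Theorem 4.1 with $N=2$, and rename each label $t$ to $a_t$. If $T$ does not halt, the distance is at most $\beta$. If it halts, the distance is $\delta(a_0,a_1)$. So the distance is not computable.

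Now let $\delta$ be an ultrametric with values $0=r_0<\dots<r_m$. Each relation $\delta\le r_i$ is an equivalence. Let $\pi_i$ apply its quotient map at every position of a trace. Then
$$d_{\max}(x,y)=\sum_{i<m}(r_{i+1}-r_i)\,[\pi_ix\ne\pi_iy].$$
We claim that
$$d_{\max}^\downarrow(\mu,\nu)=\sum_{i<m}(r_{i+1}-r_i)\,\mathrm{tv}(\pi_i\mu,\pi_i\nu).$$
The inequality $\ge$ holds term by term for every coupling.

For the converse, build a coupling in rounds $i=0,\dots,m$. Let $\mu',\nu'$ be the parts not yet coupled. In round $i$, choose submeasures of $\mu'$ and $\nu'$ whose images under $\pi_i$ both equal $\pi_i\mu'\wedge\pi_i\nu'$. Couple them conditionally independently over this common image, and remove them.

The removed parts have equal images under every $\pi_j$ with $j\ge i$. So the mass remaining after round $i$ is $\mathrm{tv}(\pi_i\mu,\pi_i\nu)$, which is $0$ for $i=m$. All pairs coupled up to round $i$ agree under $\pi_i$. This proves the claim.

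Each $\pi_i\mu$ and $\pi_i\nu$ is the trace law of a chain, so Proposition 2.4 applies. ∎

**↺ Corollary 4.3 (No Finite Certificates).**

*Proof.* Use Theorem 4.1 with $1/N\le\varepsilon$. A proof system as in item 1 would enumerate exactly the machines that do not halt, which is impossible.

For item 2, it suffices to show that the existence of a finite-state coupling of cost below $1$ is semidecidable. If item 2 failed, this would give a system as in item 1.

Enumerate the state sets, labellings and supports of candidate couplings. The cost is below $1$ exactly when, with positive probability, no label pair at distance $1$ is ever visited. This is a decidable property of the labelled support graph. Two Markov chains with $m$ and $m'$ states have the same trace law exactly when they agree on all words of length at most $m+m'$ [Paz71]. So correctness of the marginals is a finite system of polynomial equations in the unknown probabilities. Its solvability with the given support is decidable by Tarski's theorem. ∎

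### P.5 Which Numbers Are Trace Distances?

We first construct the cells.

**Lemma P.1 (Prescribing an Infimum).** *Let $r\in(0,1)$ be lower semicomputable. There are an alphabet $\Lambda$, disjoint from $\{0,1\}$, and a chain with trace $w_1\xi_1w_2\xi_2\cdots$, where the pairs $(w_i,\xi_i)\in\Lambda^+\times\{0,1\}$ are independent and identically distributed, such that*
$$\inf_w\rho(w)=1-r,\qquad\text{where }\rho(w)=\Pr(\xi_1=1\mid w_1=w).$$
*The infimum ranges over the words of positive probability.*

*Proof.* Put $o=(1-r)/r$, and choose an integer $B$ with $1/B<o<B$. Since $r$ is lower semicomputable, the set
$$S=\Big\{(a,b)\in\mathbb N_{>0}^2:\ \frac{Ba+b}{a+Bb}>o\Big\}$$
is recursively enumerable. As $(a,b)$ ranges over all positive pairs, the displayed fractions form a dense subset of $(1/B,B)$. Their infimum over $S$ is therefore $o$.

Take a deterministic counter machine, with $k\ge2$ counters, that halts from $(a,b,0,\dots,0)$ exactly when $(a,b)\in S$. Write a configuration as $q\,\gamma_1^{n_1}\cdots\gamma_k^{n_k}$. A *protocol* is a sequence of configurations such that:

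- the first is initial, with some positive input $(a,b)$;
- the last has the halting state;
- each control state is the one prescribed by the preceding control state and the zero tests on the preceding configuration.

Protocols form a regular language. Let $n_{i,l}$ be the value of counter $l$ in configuration $i$, and let $\Delta_{i,l}\in\{-1,0,1\}$ be the prescribed increment. Define the errors $e_{i,l}=n_{i+1,l}-n_{i,l}-\Delta_{i,l}$. A protocol is a halting run exactly when all its errors vanish.

With $C=2B^2$, put
$$F(w)=\prod_{i,l}\frac{C^{e_{i,l}}+C^{-e_{i,l}}}{2}$$
on protocols, and $F(w)=0$ otherwise. Then $F=1$ on halting runs, and $F\ge B^2$ on all other protocols.

The function $F$ is a series. An automaton guesses signs $\sigma_{i,l}\in\{\pm1\}$ and remembers those of the current and previous steps. It gives each letter $\gamma_l$ in configuration $i$ the weight $C^{\sigma_{i-1,l}-\sigma_{i,l}}$, where signs of nonexistent steps count as $0$. At the end of step $i$ it multiplies by $\prod_l\frac12C^{-\sigma_{i,l}\Delta_{i,l}}$. Summing over the guesses gives $F$.

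The numbers $a$ and $b$ count letters in the first configuration, so they are series as well. Hence
$$f(w1)=F(w)(Ba+b),\qquad f(w0)=a+Bb$$
for protocols $w$, with $f=0$ elsewhere, defines a series. Apply Lemma 2.6. The resulting chain satisfies
$$\frac{\rho(w)}{1-\rho(w)}=F(w)\,\frac{Ba+b}{a+Bb}.$$
On protocols that are not runs, this exceeds $B>o$. On halting runs its infimum is $o$. Thus $\inf_w\rho(w)=o/(1+o)=1-r$. ∎

**↺ Theorem 5.2 (Values of Trace Distances).**

*Proof.* By Lemma 2.5 and the remark after its proof, every finite value is lower semicomputable. For the converse it suffices to prove the statement about $A_3$, since $\delta$ can be scaled by any positive rational. The cases $r=0$ and $r=1$ are given by deterministic traces that agree after the first label. Let $0<r<1$, and put $j=1-r$.

*The chains.* Take the process of Lemma P.1 and independent fair bits $U_0,U_1,\dots$. Consider the sequence
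$$w_1\,(U_0,\xi_1,U_1)\,w_2\,(U_1,\xi_2,U_2)\cdots$$
over $\Theta=\Lambda\cup\{0,1\}^3$. A chain generates it by remembering the latest bit $U_i$. We write a second copy of this process as
$$w'_1\,(V_0,\zeta_1,V_1)\,w'_2\,(V_1,\zeta_2,V_2)\cdots.$$

Define a relation $R$ on $\Theta$. Each letter of $\Lambda$ is related only to itself. For triples, let $(u,\xi,u')\mathrel R(v,\zeta,v')$ hold exactly when
$$[u=v]+\xi=\zeta+[u'=v']\qquad\text{and}\qquad[u'=v']\le\xi .$$

The chain $\mu$ first emits the label $1+U_0$. It then emits the first sequence, encoding each letter $z$ by the bit block $([s=z])_{s\in\Theta}$. The chain $\nu$ first emits $1+V_0$. It then emits the second sequence, encoding each letter $z'$ by $([s\mathrel Rz'])_{s\in\Theta}$.

The first block is coordinatewise at most the second exactly when $z\mathrel Rz'$. So a coupling has finite cost exactly when corresponding letters are almost surely related by $R$. Here we extend a coupling of the traces to the underlying variables by sampling them from their conditional laws.

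Put $h_i=[U_i=V_i]$. Finite cost means that, almost surely, for all $i\ge1$,
$$w_i=w_i',\qquad h_{i-1}+\xi_i=\zeta_i+h_i,\qquad h_i\le\xi_i.\tag{1}$$
In that case only the first label contributes. The cost is $1-\mathbb Eh_0$ for $d_{\max}$, and $1-c$ times this for $d_c$. It remains to show that the largest value of $\mathbb Eh_0$ subject to (1) is $j$.

*The flow is at most $j$.* Let $\mathbf w=(w_1,w_2,\dots)$. By (1), this sequence is common to both processes. Each has the prescribed law, so
$$\mathbb E(\xi_i\mid\mathbf w)=\rho(w_i)=\mathbb E(\zeta_i\mid\mathbf w).$$
Taking conditional expectations in (1) gives, for every $i\ge1$,
$$\mathbb E(h_0\mid\mathbf w)=\mathbb E(h_i\mid\mathbf w)\le\rho(w_i).$$
Almost surely, every word of positive probability occurs among the $w_i$. Hence $\mathbb Eh_0\le j$.

*The flow $j$ is attained.* Sample all pairs $(w_i,\xi_i)$, set $w_i'=w_i$, and write $\rho_i=\rho(w_i)\ge j$. Independently, let $h_0$ be a bit with mean $j$. Define $(\zeta_i,h_i)$ successively by the following rule, using fresh randomness in the last row.

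| $(h_{i-1},\xi_i)$ | $(\zeta_i,h_i)$ |
|---|---|
| $(0,0)$ | $(0,0)$ |
| $(1,1)$ | $(1,1)$ |
| $(1,0)$ | $(1,0)$ |
| $(0,1)$ | $(0,1)$ with probability $\dfrac{j(1-\rho_i)}{(1-j)\rho_i}$, otherwise $(1,0)$ |

The fraction is at most $1$ because $\rho_i\ge j$. Every row satisfies (1).

Condition on $\mathbf w$. We claim that $\zeta_1,\dots,\zeta_i,h_i$ are independent, with means $\rho_1,\dots,\rho_i,j$. Assume this for $i-1$. Then $h_{i-1}$, $\xi_i$ and $(\zeta_1,\dots,\zeta_{i-1})$ are independent. The rule gives the values $(0,0),(1,1),(0,1),(1,0)$ of $(\zeta_i,h_i)$ the probabilities
$$(1-\rho_i)(1-j),\qquad\rho_ij,\qquad(1-\rho_i)j,\qquad\rho_i(1-j),$$
independently of the earlier $\zeta$'s. This proves the claim. Hence the pairs $(w_i,\zeta_i)$ have the law of Lemma P.1.

Finally, choose fair bits $U_i$ independently of each other and of everything so far. Put $V_i=U_i$ if $h_i=1$, and $V_i=1-U_i$ otherwise. Conditionally on all the $w_i,\xi_i,\zeta_i,h_i$, the $V_i$ are independent fair bits. So both processes have the prescribed laws, (1) holds, and $\mathbb Eh_0=j$. ∎

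**↺ Corollary 5.3 (A Symmetric Variant).**

*Proof.* Take the chains just constructed for $r=\Omega$, and let $\nu$ use a disjoint copy $A_3'$ of the labels. Give $a\in A_3$ and $b'\in A_3'$ the symmetric distance $\frac12$, $\frac34$ or $1$, according as $\delta(a,b)$ is $0$, $1$ or $\infty$. Distinct labels in the same copy have distance $1$. All nonzero distances lie in $[\frac12,1]$, so this is a metric.

If a coupling satisfies (1) almost surely, then $d_{\max}=\frac34-\frac14h_0$. Let $p=\Pr(h_0=0)$, so that $p\ge\Omega>0$. The evaluation is $\frac12(\frac12+\frac p4+\frac34)=(5+p)/8$, and $p=\Omega$ is attained. Every other coupling has maximum $1$ and mean at least $\frac12$. Its evaluation is at least $\frac34>(5+\Omega)/8$. ∎

### P.6 The Discounted and Truncated Distances

The two hardness statements share one construction.

**Lemma P.2 (Hardness).** *Let the label space contain two labels at distance $v>0$. Approximating $d_c^\downarrow$ is PSPACE-hard, and so is approximating $d_\oplus^\downarrow$ if $v<1$. In both cases one chain can be the fair coin on these two labels.*

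*Proof.* Call the labels $0$ and $1$. We reduce from the PSPACE-complete problem of whether a deterministic linear bounded automaton $M$ accepts an input $x$.

*The chains.* Restrict $G_M$ to words of length $\ell=|x|+2$, and put $n=\ell|\Sigma|$. Encode a letter $a$ by $\mathbf e_a\in\{0,1\}^\Sigma$, and a letter $\{a,b\}$ by $\mathbf e_a+\mathbf e_b$. Vertices become elements of $\{0,1\}^n$ with $\ell$ ones, and edges become elements with $\ell+1$ ones. A vertex is coordinatewise below an edge exactly when it is an endpoint of that edge.

Define $s\colon\{0,1\}^n\to\mathbb Z$ by $s=2$ on edges, by
$$s(w)=-\deg(w)-[w=\mathrm{in}(x)]+[w=\mathrm{acc}(x)]$$
on vertices, and by $s=0$ elsewhere. Then $\sum_zs(z)=0$, $s\le0$ on vertices, and $|s|<D:=|\Sigma|+2$.

Let $\mu$ be the fair coin. Let $\nu$ emit $z\in\{0,1\}^n$ with probability $2^{-n}(1+s(z)/D)$, and continue with fair coin tosses.

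By Lemma 3.2, a layered deterministic automaton of polynomial size computes $s$. For a state $q$ of it, let $H(q)>0$ be the average of $1+s/D$ over all continuations from $q$. Following a transition $q\to q'$ with probability $H(q')/(2H(q))$ generates $\nu$. So $\nu$ is a chain constructible in polynomial time.

*The transport problem.* The two tails can be coupled identically, so $d^\downarrow(\mu,\nu)=(d^{[n]})^\downarrow(\mu,\nu)$. By Kantorovich–Rubinstein duality on a finite metric space, this value depends only on the difference of the two distributions. It therefore equals $2^{-n}\tau/D$, where $\tau$ is the least cost of transporting the supplies $-s(w)$ at the vertices to the demands $2$ at the edges.

If $M$ accepts, there is a plan that only sends mass from vertices to incident edges. Let each edge receive one unit from each endpoint. Then, along a simple path from $\mathrm{in}(x)$ to $\mathrm{acc}(x)$, let each edge instead receive both units from its earlier endpoint. This uses exactly the prescribed supplies.

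If $M$ does not accept, the supply in the component of $\mathrm{in}(x)$ exceeds its demand by $1$. Every plan then sends at least one unit from vertices to non-incident edges.

*The discounted cost.* Put $\alpha_t=v(1-c)c^t$ and $\phi(z)=\sum_{t<n}\alpha_tz_t$. For a vertex $w$ and an edge $e$,
$$d_c^{[n]}(w,e)=\phi(e)-\phi(w)+2\sum_{t<n}\alpha_t[w_t>e_t].$$
Let $\tau_0=\sum_zs(z)\phi(z)$. Then $\tau=\tau_0$ if $M$ accepts, and $\tau\ge\tau_0+2\alpha_{n-1}$ otherwise.

*The truncated cost.* An incident pair differs in one bit, and a non-incident pair differs in at least three. Let $\tau_0$ be $v$ times the total demand. Then $\tau=\tau_0$ if $M$ accepts, and $\tau\ge\tau_0+\min\{1,3v\}-v$ otherwise.

In both cases $\tau_0$ can be computed in polynomial time by dynamic programming over the layered automaton. The gap in the distance is a positive rational of polynomial bit size. One approximation call therefore decides acceptance. ∎

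**↺ Theorem 6.1 (Discounted Distance).**

*Proof.* Hardness is Lemma P.2. For the upper bound, note that $0\le d_c-d_c^{[n]}\le c^n$. So it suffices to compute $W=(d_c^{[n]})^\downarrow(\mu,\nu)$ exactly, for some $n=O(k)$.

We use [FGT16, Thm. 3.1]: the existence of a perfect matching in a bipartite graph is decided by uniform circuits of quasi-polynomial size and polylogarithmic depth. Evaluating these circuits depth first takes polylogarithmic space.

Let $D$ be a common denominator of the probabilities of words of length $n$, and let $C$ be one for the values of $d_c^{[n]}$. Both can be chosen with polynomially many bits. List the words lexicographically as $x_1,\dots,x_D$, repeating each word $D$ times its $\mu$-probability. Define $y_1,\dots,y_D$ likewise for $\nu$. Each entry of these lists is computable in polynomial space.

Give the pair $(i,j)$ the integer weight $m_{ij}=C(1-d_c^{[n]}(x_i,y_j))\in\{0,\dots,C\}$. By Birkhoff's theorem, the maximum weight of a matching is $m^*=CD(1-W)$.

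We remove the weights by the unfolding of [KLST01]. Take left vertices $(i,\alpha)$ and right vertices $(j,\beta)$, for $1\le\alpha,\beta\le C$. Join them when $\alpha+\beta=m_{ij}+1$. A matching of weight $m^*$ gives a matching of size $m^*$ in this graph.

Conversely, Egerváry's theorem gives nonnegative integers $p_i,q_j$ with total $m^*$ and $p_i+q_j\ge m_{ij}$. The vertices $(i,\alpha)$ with $\alpha\le p_i$ and $(j,\beta)$ with $\beta\le q_j$ cover every edge. So the maximum size of a matching is exactly $m^*$.

To test for a matching of size $m$, add $CD-m$ vertices to each side, join them to all old vertices on the other side, and test for a perfect matching. This graph has exponential size, and its adjacency relation is computable in polynomial space. Running the polylogarithmic-space algorithm, with input bits recomputed on demand, takes polynomial space. Binary search gives $m^*$ and hence $W$. ∎

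**↺ Theorem 6.2 (Truncated Distance).**

*Proof.* Hardness is Lemma P.2. Lemma 2.5 gives computable lower bounds converging to the distance. We construct uniformly computable upper bounds converging to it. The algorithm then runs both sequences until they are close enough.

*The upper bounds.* Let $b_n(x,y)=d_\oplus(x,y)$ if $x$ and $y$ agree from position $n$ on, and let $b_n(x,y)=1$ otherwise. Nonzero label distances are bounded below, so traces at distance less than $1$ differ only finitely often. Hence $b_n$ decreases pointwise to $d_\oplus$. By dominated convergence for each coupling, $b_n^\downarrow(\mu,\nu)$ decreases to $d_\oplus^\downarrow(\mu,\nu)$.

*An integral formula.* Fix $n$. For $u\in A^n$, define measures on $A^\omega$ by $\mu_u(B)=\mu(uB)$ and $\nu_u(B)=\nu(uB)$. Each is a rational multiple of the trace law of a chain. The measure $\lambda=\frac12\sum_u(\mu_u+\nu_u)$ is itself such a trace law. Let $f_u,g_u\colon A^\omega\to[0,2]$ be the densities of $\mu_u,\nu_u$ with respect to $\lambda$.

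For nonnegative vectors $p,q$ indexed by $A^n$, put
$$\Phi(p,q)=\max\Big\{\sum_{u,v}\pi_{uv}\big(1-d_\oplus^{[n]}(u,v)\big):\ \pi\ge0,\ \sum_v\pi_{uv}\le p_u,\ \sum_u\pi_{uv}\le q_v\Big\}.$$
The coefficients lie in $[0,1]$, so $\Phi$ is $1$-Lipschitz for the $\ell_1$ norm. We claim that
$$1-b_n^\downarrow(\mu,\nu)=\int\Phi\big((f_u)_u,(g_v)_v\big)\,d\lambda.\tag{2}$$

Given a coupling $\gamma$, define $\gamma_{uv}(B)=\gamma\{(uz,vz):z\in B\}$. The densities of these measures are almost everywhere feasible for $\Phi$. Moreover,
$$\int(1-b_n)\,d\gamma=\sum_{u,v}\big(1-d_\oplus^{[n]}(u,v)\big)\,\gamma_{uv}(A^\omega).$$
This proves $\le$ in (2).

Conversely, choose at each $z$ the lexicographically first optimal $\pi$, which is a measurable choice. It defines a measure on pairs $(uz,vz)$ whose marginals are at most $\mu$ and $\nu$. Complete it to a coupling by the normalized product of the remaining parts. Since $1-b_n\ge0$, this proves $\ge$.

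*Computing the integral.* Let $f$ be one of the densities, and let $f^{(m)}$ be its conditional expectation under $\lambda$ given the first $m$ labels. This is a computable rational step function. By martingale convergence and orthogonality,
$$\|f-f^{(m)}\|_2^2=\int f^2\,d\lambda-\int(f^{(m)})^2\,d\lambda\longrightarrow0.$$
Suppose that $\int f^2\,d\lambda$ is computable for each density. Then we can search for an $m$ that makes all these errors as small as desired. As $\Phi$ is Lipschitz, substituting the step functions in (2) gives the required approximation.

It remains to compute
$$\int f^2\,d\lambda=2\int_0^2 I(t)\,dt,\qquad\text{where } I(t)=\int(f-t)^+\,d\lambda .$$
The function $I$ is $1$-Lipschitz, so it suffices to compute $I(t)$ for rational $t\in[0,2]$. The measures $\frac12f\lambda$ and $\frac t2\lambda$ are rational multiples of trace laws and have mass at most $1$. Complete each to a probability measure by putting the missing mass on a constant trace, using a different fresh label for each. The results are trace laws of chains, and their total variation distance is
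$$1-\tfrac12\int f\,d\lambda+\tfrac12I(t).$$
The integral $\int f\,d\lambda$ is a known rational. So Proposition 2.4 computes $I(t)$, which completes the proof. ∎
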